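\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm,right=2.5cm,left=2.5cm,bottom=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bD}{\overline{\Delta}}

\title{The finite algebra of a compact quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

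\begin{document}
\maketitle

\begin{abstract}\noindent
We prove a converse to the construction of quantum unitary groups of finite-dimensional real $C^*$-algebras. Let $Q$ be any compact matrix quantum group, and let $S$ be a simple factor of its classical part whose coordinates fail to commute to second order at the identity. Then $S$ comes from the unitary group of $M_n(\R)$, $M_n(\C)$ or $M_n(\HH)$. Exceptional groups and $Spin(n)$, $n\geq 7$, never occur, and $SU(n)$ occurs only inside a normal subgroup $U(n)$. A corepresentation that remains irreducible on the connected classical part is trivial, defining, conjugate defining or, in the complex case, adjoint for $S$. The proof constructs a tree on which a noncommutative weight group of $Q$ acts, and reads the root datum off the quotient graph. For the gauge group of the Standard Model, colour can be made noncommutative in this sense exactly when hypercharge is tied to triality.
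\end{abstract}

\section{Introduction}

A Yang--Mills theory can be written down for any compact Lie group and any representation. The theories that come from almost commutative spectral triples are much more constrained \cite{Con94,CM08}. Their gauge group is obtained from the unitary group $U(\A)$ of a finite-dimensional real $C^*$-algebra, that is, of a sum of matrix algebras over $\R$, $\C$ and $\HH$, and their matter content is built from the defining representations of the summands. For the Standard Model, $\A=\C\oplus\HH\oplus M_3(\C)$. In this approach the existence of $\A$ is a postulate.

Bhowmick, D'Andrea, Das and D\k{a}browski \cite{BDDD} proposed to study these models through their quantum symmetries, and attached a quantum unitary group to every such $\A$. For the three kinds of matrix algebra they obtained Wang's free quantum groups $A_o(n)$ and $A_u(n)$ \cite{Wan95} and a free symplectic group $A_{sp}(n)$. In this article we go in the opposite direction. We start from an arbitrary compact matrix quantum group $Q$, with no algebra or spectral triple given, and recover the matrix algebras from it.

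The underlying question is which compact Lie groups can be ``liberated'', that is, have a quantum version in which their coordinates stop commuting. It was answered within the class of orthogonal easy quantum groups by Banica and Speicher \cite{BS09} and by Raum and Weber \cite{RW16}. The question for general compact Lie groups is raised in \cite[Sec.~4]{Ban19}.

Some hypothesis is needed, because any compact Lie group $K$ is the classical part of $C(K)\ot C^*(G)$ when $G$ is a finite perfect group. We ask that the noncommutativity be visible on $K$ itself. Let $K$ be the identity component of the group of characters of $Q$, and let $I$ be the kernel of the counit. We say that $Q$ is \emph{noncommutative along} a simple factor $S$ of $K$ if two coordinates along $S$ fail to commute modulo $I^3$ (Def.~\ref{df:nc}).

\begin{thm}\label{thm:main}
Let $Q$ be a compact matrix quantum group which is noncommutative along a simple factor $S$ of $K$. Then there are a real $C^*$-algebra
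$$
\A_S=M_n(\R)\ \ (n\geq 5),\qquad M_n(\C)\ \ (n\geq 3)\qquad\text{or}\qquad M_n(\HH)\ \ (n\geq 2)
$$
and a homomorphism $\iota:U(\A_S)^\circ\to K$ with the following properties.
\begin{enumerate}\itemsep=0pt
\item The image of $\iota$ is normal and has commutator subgroup $S$. The map $\iota$ is injective, except that in the complex case its kernel may be the whole circle of scalars.
\item A corepresentation of $Q$ which is irreducible under $K$ restricts along $\iota$ to a multiple of one of the following: the trivial representation, the defining representation, its conjugate, or, in the complex case only, the adjoint representation on $\mathfrak{sl}_n$.
\end{enumerate}
Conversely, if a compact connected Lie group $K$ and a simple factor $S$ admit a homomorphism as in~1, then they arise from a compact matrix quantum group which is noncommutative along $S$.
\end{thm}

Nothing is assumed about the centre of $K$, its other factors, or the corepresentation that generates $Q$. Moreover $Q$ need not be connected or of Kac type. We call $\bigoplus_S\A_S$, summed over the factors along which $Q$ is noncommutative, the \emph{finite algebra} of $Q$.

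The theorem follows from a structure result for a discrete group $\Gamma$, defined in Sec.~\ref{sec:torus}, which replaces the weight lattice. Its dual $C^*(\Gamma)$ is a quantum subgroup of $Q$ containing a maximal torus of $K$.

\begin{thm}\label{thm:tree}
Let $Q$ be a compact matrix quantum group.
\begin{enumerate}\itemsep=0pt
\item Either all coordinates along $[K,K]$ commute modulo $I^3$, or $\Gamma$ contains a free group of rank two.
\item If $Q$ is noncommutative along $S$, then $\Gamma$ acts without inversions on a tree, and each root of $S$ is represented by elements of translation length one or two. The quotient graph is a bouquet of circles, or consists of two vertices joined by parallel edges.
\end{enumerate}
\end{thm}

The closest earlier work is that of Franz, Freslon and Skalski \cite{FFS}. They studied the ideals $I^n$ through Gaussian functionals, proved that the Gaussian part of a compact quantum group is of Kac type, and showed that it is not classical for $A_o(n)$, $n\geq4$, and $A_u(n)$, $n\geq2$. The use of the antipode in Lemma~\ref{lem:r} is modelled on their argument. Group duals as maximal tori were studied by Banica and Patri \cite{BP17}, and noncommutative weight groups appear in \cite{BV10,BR16}. In physics, a restriction to unitary groups and their smallest representations is known for gauge theories on Moyal space \cite{CPST}, where it has a different source.

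Our results concern the classical part, the torus and the multiplets of $Q$. They do not classify $Q$ itself. Nor do they restrict factors along which $Q$ is commutative to second order, as happens for the half-liberated orthogonal group.

\smallskip

The paper is organized as follows. Sec.~\ref{sec:2} collects background on compact quantum groups and on trees. In Sec.~\ref{sec:3} we define $\Gamma$ and split each root $\mathfrak{sl}_2$ into copies indexed by a conjugacy class of $\Gamma$, whose elements we call walls. In Sec.~\ref{sec:4} we study the group generated by two walls. In Sec.~\ref{sec:5} we build the tree and prove the direct statements. Sec.~\ref{sec:6} contains the converse and the examples from physics.

Throughout, corepresentations are unitary and finite-dimensional, and we denote them by their underlying Hilbert spaces. A simple factor is a connected normal subgroup with simple Lie algebra. The superscript $\circ$ denotes the identity component, and $\epsilon_1,\dots,\epsilon_n$ is the standard orthonormal basis of $\R^n$.

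\section{Compact quantum groups and trees}\label{sec:2}

\subsection{The classical part of a compact quantum group}

Let $Q$ be a compact matrix quantum group \cite{Wor87}. Let $Q_0$ be its dense Hopf $*$-algebra, with counit $\varepsilon$ and antipode $\kappa$, and put $I=\ker\varepsilon\subset Q_0$. The map $\kappa^2$ is diagonalizable.

The linear dual $\hat Q$ of $Q_0$ is a $*$-algebra. An element of $\hat Q$ amounts to an operator on each corepresentation, compatibly with all intertwiners. We write $\Delta x$ for the action of $x\in\hat Q$ on tensor products, and
$$
\bD x=\Delta x-x\ot1-1\ot x .
$$
The primitive elements, those with $\bD x=0$, form the dual of $I/I^2$. This space is closed under $*$, and its skew-adjoint elements are the generators of one-parameter groups of characters. It is therefore the complexified Lie algebra $\g$ of $K$. We fix a maximal torus $T\subset K$, with complexified Lie algebra $\h$ and character lattice $X$.

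\subsection{Noncommutativity along a simple factor}

For $a\in I$, let $da\in\g^*$ be its class modulo $I^2$. The class of $[a,b]$ modulo $I^3$ depends only on $da\wedge db$.

\begin{df}\label{df:nc}
Let $S$ be a connected semisimple normal subgroup of $K$, with complexified Lie algebra $\s$, and let $\mathfrak c$ be the centralizer of $\s$ in $\g$. An element $a\in I$ is a \emph{coordinate along $S$} if $da$ vanishes on $\mathfrak c$. We say that $Q$ is \emph{noncommutative along $S$} if $[a,b]\notin I^3$ for two coordinates $a,b$ along $S$.
\end{df}

We view $\wedge^2\g$ as the antisymmetric tensors in $\g\ot\g$ and set
$$
\rr=\{r\in\wedge^2\g:\ r=\bD\phi\text{ for some }\phi\in\hat Q\}.
$$
This is a $\g$-submodule, stable under complex conjugation. If $\phi$ vanishes on $1$ and on $I^3$, then $\bD\phi\in\g\ot\g$. Its antisymmetric part lies in $\rr$, because $\bD(xy)=x\ot y+y\ot x$ for $x,y\in\g$. Hence $[a,b]\notin I^3$ if and only if $da\wedge db$ is nonzero on $\rr$.

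We use the following fact \cite{Kos65,Wol68}. For a compact simple real Lie algebra $\mathfrak k$, the kernel of the bracket $\wedge^2\mathfrak k\to\mathfrak k$ is zero in rank one, and otherwise is an irreducible real representation. In the latter case its dimension exceeds that of $\mathfrak k$.

\begin{lemma}\label{lem:r}
Let $S\neq S'$ be simple factors of $K$.
\begin{enumerate}\itemsep=0pt
\item If $Q$ is noncommutative along $S$, then $S$ has rank at least two and $\wedge^2(\h\cap\s)\subset\rr$.
\item If a coordinate along $S$ and a coordinate along $S'$ fail to commute modulo $I^3$, then $\s\wedge\s'\subset\rr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bD\phi=\sum x_i\ot y_i\in\rr$, and put $b=\sum x_iy_i=\frac12\sum[x_i,y_i]\in\g$. The antipode axiom gives $\phi\circ\kappa=-\phi+b$ and $b\circ\kappa=-b$. Therefore
$$
\phi\circ(\kappa^2-\mathrm{id})=-2b,\qquad \phi\circ(\kappa^2-\mathrm{id})^2=0 .
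$$
As $\kappa^2$ is diagonalizable, $b=0$. So the bracket vanishes on $\rr$.

Let $M$ be the kernel of the bracket on $\wedge^2\s$. In case 1, some $r\in\rr$ has a nonzero component in $\wedge^2\s$, and this component lies in $M$. As an $\s$-module, $\wedge^2\g$ is the sum of $M$ and of adjoint and trivial modules. Hence $\rr\cap M\neq0$, and irreducibility over $\R$ gives $M\subset\rr$. This proves 1. In case 2, $\rr$ projects nontrivially to $\s\wedge\s'$, which is an irreducible $\g$-module occurring only once in $\wedge^2\g$.
\end{proof}

\begin{rem}\label{rem:ex}
The diagonal matrices in $A_u(n)$, $A_o(2n)$, $A_o(2n+1)$ and $A_{sp}(n)$, taken in a basis of weight vectors, give a quantum subgroup $C^*(F_n)$ containing $T$, where $F_n$ is the free group. The quadratic coefficients of the Magnus expansion of $F_n$ show that $\wedge^2\h\subset\rr$. So the quantum unitary group of each algebra listed in Theorem~\ref{thm:main} is noncommutative along its simple factor.
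\end{rem}

\subsection{Generalities on trees}

We use the elementary theory of groups acting on trees \cite{Ser80}. In particular, a group of isometries with a bounded orbit fixes a point, and a group acting without inversions maps onto the fundamental group of the quotient graph.

We also need two ways of producing trees. The first is a special case of the theorem of Mosher, Sageev and Whyte on cobounded quasi-actions on bushy trees of bounded valence.

\begin{prop}[{\cite[Theorem 1]{MSW}}]\label{prop:msw}
Let $F$ be a free group of rank two. Let $G$ be a group of automorphisms of the Cayley graph of $F$ with respect to some finite generating set, containing the left translations. Then $G$ acts isometrically on a locally finite simplicial tree $\TT$, and there is a quasi-isometry $F\to\TT$ which is $G$-equivariant up to a uniformly bounded error.
\end{prop}

Replacing $\TT$ by the union of its bi-infinite geodesics, we may assume that it has no leaves. The action of $F$ is proper and cocompact, and it is free because $F$ is torsion-free.

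The second construction is due to Dunwoody. Two subsets $H,H'$ of a set are \emph{nested} if one of $H,H^c$ is disjoint from one of $H',H'^c$.

\begin{prop}[{\cite[Ch.~II]{DD89}; see also \cite{Nic04}}]\label{prop:dun}
Let $\mathcal H$ be a family of pairwise nested, nonempty proper subsets of a set $\Gamma$, closed under complements. Suppose that any two points are separated by only finitely many members. Then there are a canonical tree whose set of oriented edges is $\mathcal H$, and a canonical map $g\mapsto v_g$ from $\Gamma$ to its vertices, such that $H$ points towards $v_g$ if and only if $g\in H$.
\end{prop}

\section{The weight group and its walls}\label{sec:3}

In this section and the next, $Q$ is an arbitrary compact matrix quantum group.

\subsection{The weight group}\label{sec:torus}

Put $C_0=\C1$. Inductively, let $C_n$ consist of those $x\in\hat Q$ which commute with $T$ and satisfy $\bD x\in C_{n-1}\ot C_{n-1}$. These are increasing self-adjoint subspaces. Let $C$ be their union. It contains $\h$.

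\begin{lemma}
$C$ is a commutative $*$-algebra.
\end{lemma}

\begin{proof}
Let $x\in C_m$ and $y\in C_n$, and argue by induction on $m+n$. Expanding $\Delta x\,\Delta y$ and using the inductive hypothesis, we find that $\bD(xy)\in C\ot C$ and that $[x,y]$ is primitive. Thus $xy\in C$. The element $z=[x,y]$ commutes with $T$, so it lies in $\h$. Since $z^*$ commutes with $y$, we have $\mathrm{Tr}(zz^*)=\mathrm{Tr}([x,y]z^*)=0$ in every corepresentation. Hence $z=0$.
\end{proof}

Every corepresentation is therefore an orthogonal sum $V=\bigoplus_gV_g$ of joint eigenspaces, indexed by characters $g$ of $C$. The coproduct of $C$ defines a product of characters, and $V_g\ot V'_{g'}\subset(V\ot V')_{gg'}$.

\begin{df}
The \emph{weight group} $\Gamma$ is the set of characters of $C$ that occur in some corepresentation.
\end{df}

The invariant vector in $V\ot\overline V$ shows that inverses exist. So $\Gamma$ is a finitely generated group, and the gradings make $C^*(\Gamma)$ a quantum subgroup of $Q$. Restriction to $\h$ gives a surjective homomorphism $\wt:\Gamma\to X$.

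Let $p_g\in\hat Q$ be the projection onto the spaces $V_g$. We identify a function $P$ on $\Gamma$ with $\sum_gP(g)p_g\in\hat Q$. Let $J$ be the augmentation ideal of the group algebra. A function is a \emph{polynomial of order at most $n$} if its linear extension vanishes on $J^{n+1}$. We have
$$
\bD P(g,g')=P\big((g-1)(g'-1)\big)-P(1),
$$
and $J^{n+1}$ has finite codimension. By induction, $C_n$ is exactly the space of polynomials of order at most $n$.

Put $\Gamma_k=\{g:g-1\in J^k\}$ and $\Gamma_\infty=\{1\}$. We record three consequences.
\begin{itemize}\itemsep=0pt
\item Polynomials separate the points of $\Gamma$ and of each $\Gamma/\Gamma_k$. In particular $\bigcap_k\Gamma_k=\{1\}$. Also $\Gamma_k/\Gamma_{k+1}$ is central in $\Gamma/\Gamma_{k+1}$.
\item Roots are unique in $\Gamma$, since $g=\exp(\frac1m\log g^m)$ modulo each $J^k$.
\item A homomorphism $\Gamma\to\C$ is a primitive element commuting with $T$. It therefore lies in $\h$ and factors through $\wt$. Thus $\Gamma_2=\ker\wt$.
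\end{itemize}

\subsection{Local families}

An element of $\hat Q$ has \emph{degree} $w\in\Gamma$ if it maps each $V_g$ into $V_{wg}$. Every element is the sum of its homogeneous components, and this sum is finite on each corepresentation.

Let $k\leq\infty$, and let $Y$ be a subset of $\Gamma/\Gamma_k$ or of $(\Gamma/\Gamma_k)^2$ which is stable under (simultaneous) conjugation. A family $(x_y)_{y\in Y}$ in $\hat Q$ is \emph{local} if only finitely many members are nonzero on each corepresentation, and
\begin{equation}\label{eq:local}
\Delta x_y=x_y\ot1+\sum\nolimits_gp_g\ot x_{g^{-1}yg}.
\end{equation}
Adjoints of local families are local.

Let $(x_y)$ and $(x'_{y'})$ be local, and suppose that every degree occurring in $x_y$ commutes with $y'$. Then $x_y\ot1$ commutes with $\sum_gp_g\ot x'_{g^{-1}y'g}$. Consequently the commutators $[x_y,x'_{y'}]$ satisfy \eqref{eq:local} on any invariant set of pairs for which this condition holds in both directions.

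\begin{lemma}\label{lem:local}
Let $(x_y)$ be a local family whose members have weight $\mu$ under conjugation by $T$.
\begin{enumerate}\itemsep=0pt
\item If $\mu$ is neither zero nor a root of $K$, then every $x_y$ vanishes.
\item If $\mu=0$, then every $x_y$ is a function on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a polynomial $P$ on the group containing $Y$, put $x(P)=\sum_yP(y)x_y$. Conjugation acts trivially on the successive quotients of the powers of the augmentation ideal. Hence
$$
P(gyg^{-1})=P(y)+\sum\nolimits_iP_i'(g)P_i''(y),
$$
where the sum is finite, the $P_i'$ and $P_i''$ are polynomials, and the $P_i''$ have smaller order than $P$. The sum is empty if $P$ is constant. By \eqref{eq:local},
$$
\bD x(P)=\sum\nolimits_iP_i'\ot x(P_i'').
$$
We use induction on the order of $P$. In case 1, $x(P)$ is primitive of weight $\mu$, hence zero. In case 2, $x(P)\in C$. On any finite collection of corepresentations, $x_y$ agrees with some $x(P)$, because polynomials separate points. Both claims follow.
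\end{proof}

\subsection{Walls and their reflections}

For each root $\alpha$ choose a root vector $e_\alpha$, with $e_{-\alpha}=e_\alpha^*$ and $[e_\alpha,e_\alpha^*]=\alpha^\vee$. Decompose it by degree:
$$
e_\alpha=\sum\nolimits_{\wt(w)=\alpha}e_w .
$$
Since $e_\alpha$ is primitive, the family $(e_w)$ is local. We call $w$ a \emph{wall for $\alpha$} if $e_w\neq0$, and write $\W_\alpha$ for the set of these. Put $h_w=[e_w,e_w^*]$. Note that $w^{-1}$ is a wall for $-\alpha$, with $h_{w^{-1}}=-h_w$.

\begin{prop}\label{prop:walls}
The set $\W_\alpha$ is a single conjugacy class. For each wall $w$, the elements $e_w,h_w,e_w^*$ form an $\mathfrak{sl}_2$-triple, and $h_w$ is an integer-valued function on $\Gamma$. Moreover
\begin{gather}
h_w(gg')=h_w(g)+h_{g^{-1}wg}(g'),\qquad h_w(w)=2,\label{eq:cocycle}\\
\sum\nolimits_{w\in\W_\alpha}h_w(g)=\langle\wt(g),\alpha^\vee\rangle,\label{eq:sum}
\end{gather}
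and the last sum has finitely many nonzero terms.
\end{prop}

\begin{proof}
By \eqref{eq:local}, $\W_\alpha$ is stable under conjugation, and the sum of the $e_w$ over any one conjugacy class is primitive. This sum has weight $\alpha$, so it is a multiple of $e_\alpha$. Hence there is only one class.

The family $(h_w)$ is local of weight zero. By Lemma~\ref{lem:local} it consists of functions, and \eqref{eq:local} becomes the first identity in \eqref{eq:cocycle}. Formula \eqref{eq:sum} is the component of degree $1$ of the identity $[e_\alpha,e_\alpha^*]=\alpha^\vee$.

For $c\in\Gamma/\Gamma_k$ of weight $\alpha$, put $e_c=\sum_{w\in c}e_w$. We show by induction on $k\geq2$ that
\begin{equation}\label{eq:sl2}
[[e_c,e_c^*],e_c]=2e_c .
\end{equation}
For $k=2$ we have $e_c=e_\alpha$. For the inductive step, consider the pairs $c\neq c'$ in $\Gamma/\Gamma_{k+1}$ with the same image in $\Gamma/\Gamma_k$. Such $c$ and $c'$ commute, so the families $[e_c,e_{c'}]$ and $[e_c,e_{c'}^*]$ are local. The first has weight $2\alpha$, and vanishes by Lemma~\ref{lem:local}. The second consists of functions, but its degrees lie in the nontrivial coset $cc'^{-1}$, so it vanishes too. Thus \eqref{eq:sl2} at level $k$ is the sum of the corresponding expressions at level $k+1$. These have degrees in distinct cosets, so each holds separately.

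On a given corepresentation, $e_w$ equals $e_{w\Gamma_k}$ for large $k$. Hence $[h_w,e_w]=2e_w$, and $h_w$ has integer eigenvalues. Finally $h_w(wg)=h_w(w)+h_w(g)$ gives $[h_w,e_w]=h_w(w)e_w$, so $h_w(w)=2$.
\end{proof}

Define the \emph{reflection} in a wall $w$ by
$$
s_w(g)=w^{-h_w(g)}g .
$$
It is an involution of the set $\Gamma$ which fixes $1$ and changes the sign of $h_w$. By \eqref{eq:cocycle},
\begin{equation}\label{eq:refl}
s_w(gg')=s_w(g)\,s_{g^{-1}wg}(g').
\end{equation}
The $\mathfrak{sl}_2$-triple of $w$ acts on $\bigoplus_kV_{w^kg}$, and the summands are its weight spaces. Hence $\dim V_{s_w(g)}=\dim V_g$. So the finite set $\{g:V_g\neq0\}$ is stable under all reflections, and \emph{the group generated by all reflections has finite orbits on $\Gamma$}.

\section{The group generated by two walls}\label{sec:4}

Let $w_1,w_2$ be walls for roots $\alpha_1,\alpha_2$, and let $F$ be the subgroup they generate. Throughout this section we assume that
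\begin{equation}\label{eq:hyp}
(\alpha_1\ot\alpha_2)(r)\neq0\quad\text{for some } r\in\rr\cap\wedge^2\h .
\end{equation}

\subsection{Freeness}

The next proof is a variant of Fox calculus. For the facts on free Lie algebras that it uses, see \cite{Reu93}.

\begin{prop}\label{prop:free}
The group $F$ is free on $w_1,w_2$.
\end{prop}

\begin{proof}
In this proof $J$ denotes the augmentation ideal of $\R F$, or of its $J$-adic completion $R$. By \eqref{eq:hyp} the two roots are independent. So $E=J/J^2$ has as a basis the classes $x_1,x_2$ of $w_1-1,w_2-1$. The tensor algebra $\mathsf T$ of $E$ maps onto the graded Hopf algebra $\mathrm{gr}\,R$. If this map is injective, then $R$ is the ring of noncommutative power series in $w_1-1$ and $w_2-1$, and $F$ is free by Magnus' theorem.

Suppose that it is not injective. Let $N\neq0$ be the component of the kernel of lowest degree, say $d$. By minimality the elements of $N$ are primitive, so they are Lie polynomials. Take $\phi$ with $\bD\phi=r$ as in \eqref{eq:hyp}, and average it over $T$. Then $\phi\in C_2$ and $\phi(w_1w_2)\neq\phi(w_2w_1)$. Hence $[x_1,x_2]\notin N$, and $d\geq3$.

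\smallskip
\emph{Step 1: two covectors.} Let $c_i$ be the conjugacy class of $w_i$ in $F$. By \eqref{eq:cocycle}, $\eta_i=\sum_{w\in c_i}h_w$ is a homomorphism on $F$, that is, an element of $E^*$.

Choose a finite set $\Omega\subset F$ which contains $w_1,w_2$ and is stable under the reflections in all walls lying in $F$. Give $E^*$ the inner product $(\xi,\xi')=\sum_{f\in\Omega}\xi(f)\xi'(f)$. For $w\in c_i$, substituting $s_w(f)$ for $f$ shows that
$$
\sum\nolimits_{f\in\Omega}h_w(f)\xi(f)=\tfrac12\,\xi(x_i)\sum\nolimits_{f\in\Omega}h_w(f)^2 .
$$
Summing over $w\in c_i$ gives $(\eta_i,\xi)=t_i\,\xi(x_i)$ with $t_i>0$. So the map $v\mapsto\eta_i(v)x_i$ is a positive multiple of the orthogonal projection of $E$ onto $\R x_i$.

\smallskip
\emph{Step 2: a constraint on $N$.} For $x\in E$ and $\eta\in E^*$, let $\partial$ denote contraction of the last letter of a tensor with $\eta$. Let $\theta$ be the derivation of $\mathsf T$ extending $v\mapsto\eta(v)x$. Induction on brackets shows that
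\begin{equation}\label{eq:theta}
\theta\rho=\ad(\partial\rho)\,x\qquad\text{for every Lie polynomial }\rho,
\end{equation}
where $\ad$ is extended multiplicatively to $\mathsf T$. We claim that the pair $(x,\eta)=(x_i,\eta_i)$ has the following property:
\begin{equation}\label{eq:star}
\text{for each }\rho\in N\text{ there is a Lie polynomial }z\text{ with }\ \partial\rho-z\in\mathsf Tx,\quad \theta\rho=[z,x]\in N .
\end{equation}

Put $w=w_i$ and $a=\log w\in R$. Let $P$ be the space of primitive elements of $R$ which lie in $J^{d-1}$ and commute with $a$. Then $L=Ra+P+J^d$ is a left ideal.

Consider a primitive element of $R$ commuting with $a$. If its leading term has degree at most $d-2$, then that term is a Lie polynomial commuting with $x$ in $\mathsf T$, so it is a multiple of $x$. It follows that $\log f\in\R a+P$ whenever $f\in F$ commutes with $w$, and so $f-1\in L$. We can therefore define
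$$
\delta(f)=\sum\nolimits_{pwp^{-1}\in c_i}h_{pwp^{-1}}(f)\;p\ \in R/L ,
$$
independently of the choice of the representatives $p\in F$.

By \eqref{eq:cocycle}, $\delta(ff')=\delta(f)+f\delta(f')$. Thus the linear extension of $\delta$ is a left module map on $J$, and it vanishes on $J^{d+1}$. Also $\delta(f)\equiv\eta(f)$ modulo $J$.

Now let $\rho\in N$, and substitute $w_j-1$ for $x_j$. The result lies in $J^{d+1}$. Applying $\delta$, we find that the same substitution sends $\partial\rho$ into $L$. Write its image as $ua+b$ modulo $J^d$, with $b\in P$. Then $ua\in J^{d-1}$, and $u\in J^{d-2}$ because there are no relations below degree $d$. Taking terms of degree $d-1$ gives $\partial\rho-z\in\mathsf Tx$, where $z$ is the class of $b$. This $z$ is a Lie polynomial, and $[z,x]\in N$ because $[b,a]=0$. By \eqref{eq:theta}, $\theta\rho=[z,x]$. This proves \eqref{eq:star}.

\smallskip
\emph{Step 3: a good basis.} Property \eqref{eq:star} is unchanged by rescaling $\eta$. If $x_1,x_2$ are orthogonal, then by Step 1 it holds for each vector of this basis paired with the corresponding vector of the dual basis.

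If they are not orthogonal, the two projections generate $\mathfrak{gl}(E)$ as a Lie algebra. By \eqref{eq:star}, $N$ is then stable under $GL^+(E)$. This group is transitive on the pairs with $\eta(x)=1$, so \eqref{eq:star} holds for all of them.

In either case we have a basis $x,y$ of $E$ such that \eqref{eq:star} holds for both $x$ and $y$, paired with the dual basis.

\smallskip
\emph{Step 4: conclusion.} The two derivations $\theta$ now count the letters $x$ and $y$. They preserve $N$, so $N$ contains an element $\rho\neq0$ of some bidegree $(p,q)$. We have $p,q\geq1$, and we may assume $q\geq2$. By \eqref{eq:star},
$$
p\rho=z'x-xz',\qquad q\rho=zy-yz,\qquad \partial_y\rho-z\in\mathsf Ty .
$$
By the first equation, no word of $\rho$ both begins and ends with $y$.

Let $m$ be a word that begins and ends with $x$. By the third relation, the coefficient of $m$ in $z$ equals that of $my$ in $\rho$. By the second, it equals $q$ times that coefficient. So both coefficients vanish.

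Hence no word of $\rho$ ends in $xy$, which means that $\partial_y\rho\in\mathsf Ty$. Then \eqref{eq:theta} gives $q\rho=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}, part 1]
If the first alternative fails, then by bilinearity one of the two cases of Lemma~\ref{lem:r} applies. In both cases some pair of roots satisfies \eqref{eq:hyp}, and we apply Prop.~\ref{prop:free}.
\end{proof}

\subsection{The tree of two walls}

Suppose that $F$ acts freely on a tree with a base point $o$. For $1\neq w\in F$, let $t_w$ be the projection of the tree onto the axis of $w$, followed by the affine coordinate normalized by
$$
t_w(o)=0,\qquad t_w(wp)=t_w(p)+2 .
$$

\begin{prop}\label{prop:two}
There are a locally finite tree $\TT_F$ without leaves, on which $F$ acts freely and cocompactly, a point $o$ and a map $\gamma:\Gamma\to\TT_F$ with $\gamma(f)=fo$ for $f\in F$, such that the following hold for every wall $w$ lying in $F$.
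\begin{enumerate}\itemsep=0pt
\item $h_w(g)=t_w(\gamma(g))$ for all $g\in\Gamma$.
\item $t_w$ is an integer at every branch point on the axis of $w$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ be the group of permutations of $F$ generated by the left translations and by the reflections in the walls lying in $F$. Take a self-conjugate corepresentation $V$ in which $w_1$ and $w_2$ occur. The set $\{f\in F:V_f\neq0\}$ is a finite symmetric generating set, stable under these reflections. By \eqref{eq:refl}, $G$ acts on the corresponding Cayley graph. Let $\TT_F$ be the tree given by Prop.~\ref{prop:msw}.

The reflections fix $1\in F$. So the group they generate has a bounded orbit in $\TT_F$, and fixes a point $o$. In $G$, equation \eqref{eq:refl} reads $s_w\circ f=s_w(f)\circ s_{f^{-1}wf}$. Therefore
$$
s_w(fo)=s_w(f)\,o,\qquad s_w\circ w=w^{-1}\circ s_w .
$$
Thus $s_w$ reverses the axis of $w$, and $t_w\circ s_w=-t_w$. Evaluating at $fo$ gives $t_w(fo)-2h_w(f)=-t_w(fo)$. This is claim 1 for elements of $F$.

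A branch leaving the axis is unbounded, so it contains a point of $Fo$. Claim 2 follows.

Now let $g\in\Gamma\smallsetminus F$. By \eqref{eq:cocycle} and \eqref{eq:refl},
$$
s_{g^{-1}wg}(g^{-1}f)=g^{-1}\,w^{h_w(g)}s_w(f)\qquad(f\in F).
$$
So the elements $w^{h_w(g)}\circ s_w$ of $G$, as $w$ runs over the walls in $F$, generate a group with finite orbits on $F$. Let $\gamma(g)\in\TT_F$ be a point fixed by this group. Then $t_w(\gamma(g))=2h_w(g)-t_w(\gamma(g))$, which is claim 1.
\end{proof}

\section{The finite algebra}\label{sec:5}

From now on $Q$ is noncommutative along $S$, and roots and walls are those of $S$ unless stated otherwise. By Lemma~\ref{lem:r}, any two non-proportional roots satisfy \eqref{eq:hyp}.

\subsection{The tree of a simple factor}

The \emph{half-spaces} of a wall $w$ are the nonempty proper subsets
$$
H(w,k)=\{g\in\Gamma:h_w(g)\geq k\},\qquad k\in\Z .
$$
The complement of $H(w,k)$ is $H(w^{-1},1-k)$. By \eqref{eq:cocycle}, left translation by $g$ sends the half-spaces of $w$ to those of $gwg^{-1}$. Since the sums \eqref{eq:sum} are finite, two elements of $\Gamma$ are separated by only finitely many half-spaces.

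\begin{lemma}\label{lem:nested}
\begin{enumerate}\itemsep=0pt
\item Every half-space belongs to two walls with non-proportional roots.
\item Any two half-spaces are nested.
\item Let $w$ be a wall. If a half-space contains $w^m$ and not $w^{-m}$ for all large $m$, then it is a half-space of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the setting of Prop.~\ref{prop:two}, $H(w,k)$ is the preimage under $\gamma$ of one side of the point $p$ on the axis of $w$ with $t_w(p)=k-\frac12$. This point is not a branch point. Conversely, let $p$ be any point on the axis of a wall $w'\in F$ which is not a branch point. Then the preimage of either side of $p$ is a half-space of $w'$ or of $w'^{-1}$.

1. Let $w\in\W_\alpha$. As $S$ has rank at least two, there is a root $\beta$ such that $\alpha+\beta$ is a root. Then $[e_\alpha,e_\beta]$ is a nonzero multiple of $e_{\alpha+\beta}$. Comparing degrees and conjugating, we find $w'\in\W_\beta$ with $ww'\in\W_{\alpha+\beta}$. Let $F=\langle w,w'\rangle$, and let $p\in\TT_F$ be the point defining the given half-space.

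Regard $F\backslash\TT_F$ as a graph whose vertices are the branch points. By Prop.~\ref{prop:two}, $w$ is represented by a cyclically reduced loop with one or two edges. So the edge containing the image of $p$ has a nonzero coefficient in the homology class of $w$. It must then have a nonzero coefficient in the class of $w'$ or of $ww'$. Hence $p$ lies on the axis of an $F$-conjugate of one of these two walls, which proves 1.

2. By part 1, we may assume that the two half-spaces belong to walls with non-proportional roots. They are then preimages of half-trees in a single tree $\TT_F$, and so are nested.

3. By part 1, the half-space belongs to a wall $w'$ whose root is not proportional to that of $w$. In the tree of $\langle w,w'\rangle$, its defining point separates $w^mo$ from $w^{-m}o$ for all large $m$. That point therefore lies on the axis of $w$.
\end{proof}

By Prop.~\ref{prop:dun}, the half-spaces are the oriented edges of a tree $\TT_S$. The group $\Gamma$ acts on it, and $v_g=gv_1$.

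For a wall $w$ we have $wH(w,k)=H(w,k+2)\subsetneq H(w,k)$. So $w$ is hyperbolic, and its half-spaces lie on its oriented axis. By part 3 of the lemma, the oriented axis has no other edges. The translation length $\ell$ of $w$ is therefore $1$ or $2$, and each edge of the axis equals $H(w,k)$ for $2/\ell$ values of $k$. Hence
\begin{equation}\label{eq:count}
h_w(g)=\tfrac2\ell\cdot\big(\text{signed number of edges of the axis of $w$ on the path }[v_1,v_g]\big).
\end{equation}
The path meets the axis in a segment, so there is no cancellation in this count.

\subsection{The root datum}

Let $e$ be a $\Gamma$-orbit of oriented edges, and $\bar e$ the reversed orbit. Let $d_e(g)$ be the number of edges of $e$ on the oriented path $[v_1,v_g]$, minus the number of edges of $\bar e$. This is a homomorphism $\Gamma\to\Z$, so it factors through $X$.

\begin{prop}\label{prop:datum}
The group $\Gamma$ acts on $\TT_S$ without inversions, and the quotient graph is finite. Orient its edges $e_1,\dots,e_n$, and put $\pi=(d_{e_1},\dots,d_{e_n}):X\to\Z^n$. For every root $\alpha$, the vector $\pi(\alpha)$ is one of $\pm\epsilon_i$, $\pm2\epsilon_i$, $\pm\epsilon_i\pm\epsilon_j$ with $i\neq j$, and
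\begin{equation}\label{eq:coroot}
\langle\mu,\alpha^\vee\rangle=\frac{2\,(\pi(\mu),\pi(\alpha))}{(\pi(\alpha),\pi(\alpha))}\qquad(\mu\in X).
\end{equation}
\end{prop}

\begin{proof}
Fix $\alpha$. Let $m_e$ be the number of walls in $\W_\alpha$ whose oriented axis contains a given edge of the orbit $e$. Every edge lies on some path $[v_1,v_g]$, so $m_e$ is finite by \eqref{eq:count}. Summing \eqref{eq:count} over $\W_\alpha$ and using \eqref{eq:sum}, we get
$$
\alpha^\vee=\tfrac2\ell\sum\nolimits_em_e\,d_e .
$$
Only the orbits met by one period of the axis of $w\in\W_\alpha$ contribute. We evaluate at $w$, where the left side equals $2$, and distinguish three cases.

Suppose the period is one edge, in the orbit $e$. Then $e\neq\bar e$, $m_e=1$ and $\alpha^\vee=2d_e$.

Suppose it is two edges in the same orbit $e$. Then $e\neq\bar e$, $d_e(w)=2$, $m_e=1$ and $\alpha^\vee=d_e$.

Suppose it is two edges in different orbits $e,e'$. The walls in $\W_\alpha$ are conjugate, and each is transitive on the edges of $e$ on its own oriented axis. So the stabilizer of an edge of $e$ permutes transitively the $m_e$ walls through it. Each element of this stabilizer has a power that commutes with these walls. By uniqueness of roots in $\Gamma$, the element itself commutes with them. Hence $m_e=1$, and likewise $m_{e'}=1$. Now $\alpha^\vee=d_e+d_{e'}$, which forces $d_e(w)=d_{e'}(w)=1$. In particular the orbits $e,\bar e,e',\bar e'$ are distinct.

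Every edge lies on the axis of a wall. So there are no inversions and only finitely many orbits, and the three cases give the stated formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1, and of Theorem~\ref{thm:tree}, part 2]
By \eqref{eq:coroot}, $\pi$ maps the root system of $S$ isomorphically onto an irreducible reduced subsystem $\Sigma$ of $BC_n$. Every coordinate occurs in some root. By irreducibility, the roots of the form $\pm\epsilon_i\pm\epsilon_j$ connect all the indices.

After reversing some of the $e_i$, we may assume that $\Sigma$ contains $\epsilon_i-\epsilon_j$ for the pairs $i,j$ in a spanning tree of the indices. It then contains these vectors for all $i\neq j$. If $\Sigma$ has any further root, then reflections show that it contains all $\pm\epsilon_i\pm\epsilon_j$. So $\Sigma$ is the standard system $A_{n-1}$, $B_n$, $C_n$ or $D_n$. Accordingly, let
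$$
U=U(n),\qquad SO(2n+1),\qquad Sp(n)\qquad\text{or}\qquad SO(2n).
$$
Its maximal torus has character lattice $\Z^n$, and its roots are $\Sigma$. Since $\Sigma$ is irreducible of rank at least two, $U=U(\A_S)^\circ$ for one of the algebras in the theorem.

The map of tori dual to $\pi$ sends coroots to coroots, by \eqref{eq:coroot}, and pulls the roots of $S$ back to $\Sigma$. So its differential extends to a homomorphism $\mathrm{Lie}(U)\to\mathrm{Lie}(K)$ which maps the derived algebra isomorphically onto $\mathrm{Lie}(S)$. This homomorphism integrates on a maximal torus. It therefore integrates to a map $\iota:U\to K$, whose kernel is central and equals the annihilator of $\pi(X)$.

Since $\Gamma$ maps onto the fundamental group of the quotient graph,
$$
\pi(X)=H_1(\Gamma\backslash\TT_S,\Z)\subset\Z^n .
$$
This lattice is the kernel of the boundary map, so it is a direct summand of $\Z^n$. It also contains $\Sigma$. There are thus two possibilities.
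\begin{itemize}\itemsep=0pt
\item $\pi(X)=\Z^n$. The graph is a bouquet of circles, and $\iota$ is injective.
\item $\Sigma=A_{n-1}$, and $\pi(X)$ consists of the vectors with coordinate sum zero. The graph has two vertices joined by $n$ edges, and $\ker\iota$ is the circle of scalars.
\end{itemize}

It remains to show that the image is normal when $U=U(n)$. The normalizer of $T$ acts on $\Gamma$ and preserves the set of walls of $S$ together with their functions $h_w$. So the Weyl group of $K$ permutes the cocharacters $\pm d_{e_i}$. For $n\geq3$ these have distinct restrictions to the roots of $S$. Hence the Weyl groups of the other simple factors fix each $d_{e_i}$. It follows that $\sum_id_{e_i}$ vanishes on every root of $K$. So $\iota$ maps the scalars into the centre of $K$, and its image is normal.
\end{proof}

\subsection{The multiplets}

We use the standard positive roots in $\Sigma$. An oriented edge has \emph{type} $\epsilon_i$ if it lies in the orbit $e_i$, and type $-\epsilon_i$ if it lies in $\bar e_i$. The proof of Prop.~\ref{prop:datum} shows that an edge of type $\epsilon$ lies on the oriented axis of a wall for $\alpha$ whenever $(\pi(\alpha),\epsilon)>0$.

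\begin{lemma}\label{lem:top}
Let $V$ be a corepresentation with $V_g\neq0$. Suppose that $\wt(g)+\alpha$ is not a weight of $V$ for any positive root $\alpha$. Then every edge of $[v_1,v_g]$ has type $\epsilon_1$ or, in the complex case only, type $-\epsilon_n$.
\end{lemma}

\begin{proof}
For a wall $w$ of a positive root we have $e_wV_g=0$, so $h_w(g)\geq0$. By \eqref{eq:count}, no edge of the path lies on the oriented axis of a wall of a negative root. So the type of each edge is a dominant vector. The dominant vectors among the $\pm\epsilon_i$ are those listed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Let $V$ be irreducible under $K$, with highest weight $\lambda$ and highest weight vector $\xi\in V_g$. By the lemma, the path $[v_1,v_g]$ has $a$ edges of type $\epsilon_1$ and $b$ edges of type $-\epsilon_n$, where $b=0$ outside the complex case. So $\pi(\lambda)=a\epsilon_1-b\epsilon_n$.

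Let $\pi(\alpha)=\epsilon_1-\epsilon_2$. The axes of the walls for $\alpha$ alternate between the types $\epsilon_1$ and $-\epsilon_2$, and the second type does not occur on the path. So the $a$ edges of type $\epsilon_1$ lie on $a$ distinct walls $w\in\W_\alpha$, each with $h_w(g)>0$. The vectors $e_w^*\xi\in V_{w^{-1}g}$ are nonzero and mutually orthogonal, and all have weight $\lambda-\alpha$.

Since $\alpha$ is a simple root, this weight has multiplicity at most one. Thus $a\leq1$. The root $\epsilon_{n-1}-\epsilon_n$ gives $b\leq1$ in the same way. So $\pi(\lambda)$ is $0$, $\epsilon_1$, $-\epsilon_n$ or $\epsilon_1-\epsilon_n$. The restriction of $V$ to the connected normal subgroup $\iota(U)$ is isotypic, and the claim follows.
\end{proof}

\section{Examples}\label{sec:6}

\subsection{Quantum unitary groups}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
Put $U=U(\A_S)^\circ$. Let $Q_U$ be the corresponding quantum group $A_o(n)$, $A_u(n)$ or $A_{sp}(n)$, and let $L$ be the identity component of the centralizer of $S$ in $K$.

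If $\iota$ is not injective, then $K=PU(n)\times L$. We take $Q=PA_u(n)\ot C(L)$. Here $PA_u(n)$ acts faithfully on $M_n(\C)$, so its classical part is $PU(n)$.

If $\iota$ is injective, then $Z=\iota^{-1}(L)$ is a group of scalars, and $K=(U\times L)/Z$ with $Z$ embedded antidiagonally. Let $Q\subset Q_U\ot C(L)$ be generated by the corepresentations $V\ot M$ such that $Z$ acts on $V$ and on $M$ by the same character. Finitely many of these suffice: one with $V$ the defining corepresentation, and one with $V$ trivial and $M$ a faithful representation of $L/Z$. The group $K$ embeds in the classical part of $Q$. We check that it has the same Lie algebra.

Let $x\in\hat Q$ be primitive. After subtracting an element of the complexified Lie algebra of $L$, we may assume that $x$ vanishes on the representations of $L/Z$. For two corepresentations $V\ot M$ and $V\ot M'$ of $Q$, evaluation
$$
(V\ot M)\ot\mathrm{Hom}(M,M')\to V\ot M'
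$$
is an intertwiner. Hence $x$ commutes with $1\ot\varphi$ for every linear map $\varphi:M\to M'$. So $x$ acts as $y_V\ot1$, with $y_V$ independent of $M$. Every character of $Z$ occurs in some $M$, so $y$ is defined on all corepresentations of $Q_U$. It is primitive, and therefore comes from the Lie algebra of $U$.

In both cases $Q$ is noncommutative along $S$, by Remark~\ref{rem:ex}.
\end{proof}

When the matter content is fundamental, the whole quantum unitary group of a complex summand lies in $Q$.

\begin{cor}
In Theorem~\ref{thm:main}, let $\A_S=M_n(\C)$. Suppose that a generating corepresentation $V$ of $Q$ restricts along $\iota$ to a sum of trivial, defining and conjugate defining representations. Then $A_u(n)$ is a quantum subgroup of $Q$.
\end{cor}

\begin{proof}
We may assume that $V$ is self-conjugate. Reading the types of the edges of $[v_1,v_g]$ gives a homomorphism $\Gamma\to F_n=\langle g_1,\dots,g_n\rangle$. Apply Lemma~\ref{lem:top} to each ordering of the indices. It shows that the vectors of $V$ of $U(n)$-weight $\epsilon_i$, $-\epsilon_i$ and $0$ have degree $g_i$, $g_i^{-1}$ and $1$, respectively.

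So the actions of $U(n)$ and $C^*(F_n)$ on $V$ are restrictions of one faithful corepresentation of $A_u(n)$. By a theorem of Chirvasitu \cite{Chi20}, a map between corepresentations of $A_u(n)$ which intertwines both of these quantum subgroups is an intertwiner for $A_u(n)$. This applies to all $Q$-intertwiners between tensor powers of $V$. Tannaka--Krein duality \cite{Wor88} then gives a surjection $Q_0\to A_u(n)_0$.
\end{proof}

\subsection{The Einstein--Yang--Mills systems and the Standard Model}

The Einstein--Yang--Mills systems of $M_n(\R)$ and $M_n(\HH)$ have gauge groups $PO(n)$ and $PSp(n)$. It is shown in \cite{BDDD} that the quantum automorphism groups of these two real algebras are classical. Theorem~\ref{thm:main} gives an obstruction which does not depend on how quantum automorphisms are defined. No compact matrix quantum group is noncommutative along $PSO(2m)$ for $m\geq4$, or along $PSp(n)$ for $n\geq3$. Moreover, if $Q$ is noncommutative along $S$, then the adjoint representation of $K$ on $\s$ can extend to $Q$ only when $\A_S$ is complex.

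The grand unified groups $K=SU(5)$, $Spin(10)$ and $E_6$ are excluded as well, and the last two remain excluded whatever other factors are added. The colour group $SU(4)$ of the Pati--Salam model is allowed only when it extends to $U(4)$, as it does in the unitary group of $\HH\oplus\HH\oplus M_4(\C)$.

Finally, the gauge group of the Standard Model has four possible global forms
$$
K=\big(SU(3)\times SU(2)\times U(1)\big)/Z,\qquad Z\subset\Z_6,
$$
where $\Z_6$ is generated by $(e^{2\pi i/3},-1,e^{\pi i/3})$.

\begin{cor}
The group $K$ is the connected classical part of a compact matrix quantum group which is noncommutative along $SU(3)$ if and only if $Z\supset\Z_3$.
\end{cor}

\begin{proof}
The factor $SU(3)$ embeds in $K$. By Theorem~\ref{thm:main}, such a quantum group exists exactly when $SU(3)$ and the central circle generate a copy of $U(3)$. This happens exactly when the circle contains the centre of $SU(3)$, that is, when $Z\supset\Z_3$.
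\end{proof}

The condition $Z\supset\Z_3$ says that the integer-normalized hypercharge of a multiplet is determined modulo $3$ by its colour triality. The observed quarks and leptons satisfy this relation.

\end{document}
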